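\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,times}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\RS}{RS}

\begin{document}
\title{Repairing quantum Reed-Solomon codes: The optimal entanglement cost for any number of helper nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
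\maketitle

\begin{abstract}
When a node of an $[[n,k]]$ quantum MDS code is lost, the surviving nodes must spend entanglement to rebuild it. Senthoor (2025) found the cost of this task when the number $d$ of helper nodes takes its smallest possible value $t=(n+k)/2$, and left the case $d>t$ open.

We determine the smallest cost attainable by a quantum MDS code for every $d$, and for $h\ge1$ lost nodes. If $2h+d\le n+k$, which covers every single erasure in a code of positive rate, the cost is $2hd/(d+h-t)$ times the node size. One explicit quantum Reed-Solomon code attains this value for all sets of failed nodes and helper nodes at once. At a fixed rate, the cost of one erasure thus drops from a linear to a constant number of node sizes. If $2h+d>n+k$, the optimum is given by a different formula, and we attain it with stabilizer codes tailored to the given failed nodes and helpers. The lower bound holds for all quantum MDS codes, stabilizer or not, with unlimited classical communication.
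\end{abstract}

\section{Introduction}

\subsection{Quantum MDS codes and the entanglement cost of repair}\label{sec:model}

A quantum memory spread over several devices can survive the loss of a device if its contents are encoded across all of them. The lost part cannot be restored by copying. The survivors must act jointly with the replacement, and the entanglement they need for this is far more expensive than classical messages. It is therefore natural to minimize entanglement and to regard classical communication as free.

We consider $n$ nodes, indexed by $[n]=\{1,\dots,n\}$, each holding $l$ qudits of dimension $q$. Entropies are taken to the base $q$. Let
\[
n-k=2r,\qquad t=n-r=k+r,\qquad k\ge 0,\ r\ge1 .
\]
An $[[n,k]]$ \emph{quantum MDS code} with node size $l$ is a subspace $\cQ$ of dimension $q^{kl}$ that corrects the erasure of any $r$ nodes. Any $r$ nodes of such a code are maximally mixed \cite{Rains99,Huber20}; for $k=0$ this is part of the definition.

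Let $\Psi$ be a maximally entangled state of $\cQ$ and a \emph{reference} system, which we count as $k$ further nodes. Thus $\Psi$ is a pure state of $2t$ nodes. Any $r$ storage nodes are independent of the reference, so together with it they have entropy $tl$. Hence the other $t$ storage nodes are maximally mixed. It follows that every set $X$ of nodes containing either all or none of the reference satisfies
\begin{equation}\label{eq:eta}
H(X)_\Psi=\eta(|X|),\qquad \eta(m):=l\min(m,2t-m).
\end{equation}

Suppose that a set $\cF\subseteq[n]$ of $h$ nodes is lost, and let $\cR\subseteq[n]\setminus\cF$ be a set of $d$ \emph{helper nodes}. We call the other survivors \emph{idle}. Throughout,
\begin{equation}\label{eq:range}
1\le h\le r,\qquad h<t,\qquad t\le d\le n-h .
\end{equation}
The middle condition is automatic if $k\ge1$.

\begin{definition}[Entanglement cost]
A \emph{repair center} shares with each helper $j\in\cR$ a maximally entangled state of Schmidt rank $q^{b_j}$. The center and all the surviving nodes then perform finitely many rounds of finite-dimensional local operations and classical communication. The protocol \emph{repairs} $\cF$ if it restores $\Psi$ exactly, with $h$ registers of the center in place of the lost nodes. The \emph{entanglement cost} $N(\cQ,\cF,\cR)$ is the minimum of $\sum_{j\in\cR}b_j$ over such protocols.
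\end{definition}

By teleportation, a protocol that sends $b_j$ qudits between helper $j$ and the center, in either direction, costs at most $\sum_jb_j$. For $h=1$ this is the model of Senthoor, who proved the following.

\begin{theorem}[\cite{Senthoor25}]\label{thm:old}
If $t>1$, $h=1$ and $d=t$, then $N(\cQ,\cF,\cR)=2tl$ for every quantum MDS code $\cQ$. If the star-shaped network is centered at one of the helpers instead, the cost is $(2t-1)l$.
\end{theorem}

The value $2tl$ is the cost of the obvious protocol, in which $t$ nodes travel to the center and back. The cost for $d>t$ is stated as an open problem in \cite{Senthoor25}.

\subsection{Repair from many helper nodes}

For classical data, extra helpers make repair cheaper. An MDS code of dimension $t$ must download at least $hdl/(d+h-t)$ symbols to repair $h$ nodes from $d$ helpers \cite{Dimakis10,Cadambe13}, and the array codes of Ye and Barg \cite{YB17a} meet this cut-set bound for all $h$ and $d$. Following the work of Guruswami and Wootters \cite{GW17} on Reed-Solomon (RS) codes, Tamo, Ye and Barg \cite{TYB17} met the bound for $h=1$ with RS codes whose evaluation points have distinct prime degrees. Ye and Barg \cite{YB17b} then covered all $h$ and $d$. Their idea is to repair the failed nodes one after another, each through a subspace attached to its own evaluation point, and to let every repaired node join the helpers. The subspaces overlap by exactly the amount needed to meet the bound. For one erasure, Chen, Ye and Barg \cite{CYB20} showed that with suitable storage bases the helpers of an RS code need to read only what they send.

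On the quantum side, related tasks have been studied. These include encoding and decoding over a network \cite{YM18}, recovering a quantum secret from many parties with little communication \cite{SS19}, and recovering an erasure from few qudits \cite{GG23,GHM26}. The entanglement-assisted regenerating codes of \cite{Hu26a,Hu26b} store classical files. We know of no earlier result on $N(\cQ,\cF,\cR)$ for quantum MDS codes beyond Theorem~\ref{thm:old}.

Here we carry the idea of \cite{YB17b} over to quantum codes and find the optimal cost. Put
\begin{equation}\label{eq:uwg}
u=d+h-t,\qquad w=t-h,\qquad g=n+k-h-d .
\end{equation}
The number $g$ counts the idle nodes together with the reference. We will often use the identities $u+w=d$ and $u+g=w+h=t$. Define
\begin{equation}\label{eq:beta}
\beta(h,d)=
\begin{cases}
\dfrac{2hd}{u}, & h\le g,\\[3mm]
\max\Big\{\dfrac{2gd}{w},\ \dfrac{hd^2}{u^2}\Big\}, & h>g.
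\end{cases}
\end{equation}
Our main result is that, for all parameters in \eqref{eq:range} and all $\cF$ and $\cR$,
\begin{equation}\label{eq:main}
\min_{\cQ}\ \frac{N(\cQ,\cF,\cR)}{l}=\beta(h,d),
\end{equation}
where $\cQ$ ranges over the $[[n,k]]$ quantum MDS codes with any $q$ and $l$.

In the range $h\le g$, a single explicit quantum RS code attains the minimum for all $\cF$ and $\cR$ simultaneously. Its helpers perform no computation: they lend some of their qudits to the center and get them back. Since $g\ge k$, this range contains all single erasures if $k\ge1$, and all erasure patterns if $k\ge n/3$. In particular, for $k\ge1$ the answer to the question of \cite{Senthoor25} is
\[
\frac{2dl}{d+1-t}.
\]
With $d=n-1$ this is less than $4l/(1-k/n)$, compared with $(n+k)l$ in Theorem~\ref{thm:old}. For a $[[14,6]]$ code the cost falls from $20l$ to $6.5l$.

In the range $h>g$, the optimum can be smaller than twice the classical bound, because the helpers can gain by measuring part of their own contents. Our optimal codes for this range depend on $\cF$ and $\cR$. We do not know whether one code can be optimal for all such patterns, although the quantum RS code is within a factor $2u/d<2$ of the optimum for each of them.

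\subsection{Organization of the paper}

Section~\ref{sec:RS} constructs the quantum RS codes and their repair scheme. Section~\ref{sec:lower} proves the lower bound in \eqref{eq:main}, and Section~\ref{sec:many} attains it for $h>g$. Two facts from linear algebra are proved in the appendices.

\section{Universal repair of quantum Reed-Solomon codes}\label{sec:RS}

\subsection{Some definitions}

For a set $\Omega=\{\alpha_1,\dots,\alpha_n\}$ of distinct elements of a finite field $\kk$, let
\[
\RS_\kk(n,m,\Omega)=\{(f(\alpha_1),\dots,f(\alpha_n)): f\in\kk[x],\ \deg f<m\}.
\]
Since $r+t=n$, the usual duality of RS codes gives
\begin{equation}\label{eq:dual}
\sum_{j=1}^n\frac{f_1(\alpha_j)f_2(\alpha_j)}{\prod_{i\ne j}(\alpha_j-\alpha_i)}=0
\qquad\text{whenever }\deg f_1<r,\ \deg f_2<t .
\end{equation}

\begin{definition}
The $[[n,k]]$ \emph{quantum RS code} over $\kk$ with evaluation set $\Omega$ is the span of the vectors
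\[
\sum_{y\in\RS_\kk(n,r,\Omega)}\ket{x+y},\qquad x\in\RS_\kk(n,t,\Omega).
\]
\end{definition}

This is a quantum MDS code \cite{AB97,CGL99}. If $l=[\kk:\ff_q]$, each node stores its symbol as $l$ qudits by expanding it in an $\ff_q$-basis of $\kk$. The bases may differ from node to node, but they are fixed before any failure occurs.

\subsection{Code construction}

Let $q$ be any prime, for instance $q=2$, and let $L=\operatorname{lcm}(1,\dots,r)$. Let $p_0,p_1,\dots,p_n$ be the $n+1$ smallest primes greater than $L^3$. Choose $\alpha_i$ of degree $p_i$ over $\ff_q$ for $i\in[n]$, and choose $\theta$ of degree $p_0$. Put
\[
\ff_0=\ff_q(\alpha_1,\dots,\alpha_n),\qquad \ff=\ff_0(\theta).
\]
The degrees are coprime, so $\theta$ has degree $p_0$ over $\ff_0$ and $[\ff:\ff_q]=\prod_{i=0}^np_i$. Let $\kk$ be the extension of $\ff$ of degree $L^n$.

\begin{theorem}\label{thm:RS}
Let $\cQ$ be the $[[n,k]]$ quantum RS code over $\kk$ with $\Omega=\{\alpha_1,\dots,\alpha_n\}$. The storage bases can be chosen so that the following holds for all $\cF$ and $\cR$ satisfying \eqref{eq:range}. The center repairs $\cF$ by receiving $hl/u$ of the stored qudits of each helper and returning the same number. Consequently,
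\[
N(\cQ,\cF,\cR)\le\frac{2hdl}{d+h-t}.
\]
The node size is $l=L^n\prod_{i=0}^np_i$, which is $e^{(1+o(1))n\ln n}$ for fixed $r$.
\end{theorem}

\begin{IEEEproof}
The estimate of $l$ follows from the prime number theorem. Quantum repair involves two classical repair problems, one for shift errors and one for phase errors, and both must be solved on the same qudits. We proceed in three steps.
\begin{enumerate}
\item[(i)] We use the coprime degrees to give each evaluation point its own direction in an $n$-dimensional array.
\item[(ii)] We attach nested subspaces to each direction, and choose storage bases in which they are coordinate subspaces for both kinds of errors.
\item[(iii)] We treat the failed nodes in succession, as in \cite{YB17b}, and count the overlap.
\end{enumerate}

Let $A=\{0,\dots,L-1\}^n$, and let $\lambda_{i,c}=\alpha_i^{q^c}$ for $i\in[n]$ and $0\le c<L$. These $nL$ elements of $\ff_0$ are distinct, because $L\le p_i$ and the degrees $p_i$ are distinct. Let $\cC_m$ consist of the words $(x_1,\dots,x_n)$, $x_j\in\ff^A$, of the form
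\[
x_j(a)=f_a(\lambda_{j,a_j}),\qquad f_a\in\ff[x],\quad \deg f_a<m,\quad a\in A .
\]
For each $j$, define a nondegenerate symmetric bilinear form on $\ff^A$ by
\begin{equation}\label{eq:form}
\langle y,x\rangle_j=\sum_{a\in A}\frac{y(a)x(a)}{\prod_{i\ne j}(\lambda_{j,a_j}-\lambda_{i,a_i})}.
\end{equation}
For $0\le b<L$, let $\xi_b\in\ff^L$ have entries $\xi_b(c)=\theta^{bc}$, $0\le c<L$. For $i\in[n]$ and $1\le s\le r$, let $S_{i,s}\subseteq\ff^A$ be the space of functions whose restriction to every line in direction $i$ belongs to $\Span_\ff\{\xi_b:b<L/s\}$. Here a line in direction $i$ is obtained by fixing all the coordinates of $a$ except $a_i$.

Each of the three steps corresponds to a lemma.

\begin{lemma}\label{lem:layers}
There is an $\ff_q$-linear bijection $\Phi:\kk\to\ff^A$ which, applied to every coordinate, maps $\RS_\kk(n,m,\Omega)$ onto $\cC_m$ for every $m\le n$.
\end{lemma}

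\begin{lemma}\label{lem:basis}
For every $j\in[n]$ there is a basis $(e_{j,m})_{m\in A}$ of $\ff^A$, orthogonal for $\langle\cdot,\cdot\rangle_j$, such that
\[
S_{i,s}=\Span_\ff\{e_{j,m}: m_i<L/s\}\qquad\text{for all } i\ne j \text{ and } 1\le s\le r .
\]
\end{lemma}

\begin{lemma}\label{lem:succ}
Write $\cF=\{i_1,\dots,i_h\}$ and $s_\mu=d+\mu-t$. For every $\mu\in[h]$ and $z\in\ff^A$ there is $y\in\cC_r$ that vanishes outside $\cR\cup\{i_1,\dots,i_\mu\}$ and satisfies $y_{i_\mu}=z$ and $y_j\in S_{i_\mu,s_\mu}$ for all $j\in\cR$.
\end{lemma}

Assume the lemmas for now, and identify $\kk$ with $\ff^A$ through $\Phi$. Node $j$ stores the coordinates of its symbol in the basis $(e_{j,m})_{m\in A}$. Coordinate $m$ is an element of $\ff$ and occupies a \emph{block} of $l/L^n$ qudits. Fix a nontrivial additive character $\chi$ of $\ff$, and for $y\in(\ff^A)^n$ define
\[
X(y)\ket{x}=\ket{x+y},\qquad Z(y)\ket{x}=\chi\Big(\sum_{j=1}^n\langle y_j,x_j\rangle_j\Big)\ket{x}.
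\]
Applying \eqref{eq:dual} for each $a\in A$ gives $\sum_j\langle y_j,x_j\rangle_j=0$ for $y\in\cC_r$ and $x\in\cC_t$. Hence the operators $X(y),Z(y)$ with $y\in\cC_r$ commute and fix every vector of $\cQ$.

Let
\[
\Gamma=\{m\in A:\ m_{i_\mu}<L/s_\mu\text{ for some }\mu\in[h]\}.
\]
The $h$ conditions concern different coordinates of $m$. The numbers $s_1,\dots,s_h$ are consecutive integers between $1$ and $r$, and $s_h=u$. Therefore
\begin{equation}\label{eq:overlap}
\frac{|\Gamma|}{|A|}=1-\prod_{\mu=1}^h\Big(1-\frac1{s_\mu}\Big)=1-\frac{s_1-1}{s_h}=\frac hu .
\end{equation}
Let $Y$ be the space of words $y\in\cC_r$ that vanish on the idle nodes and satisfy $y_j\in\Span_\ff\{e_{j,m}:m\in\Gamma\}$ for $j\in\cR$. For $y\in Y$, the operator $X(y)$ acts only on $\cF$ and on the blocks of the helpers indexed by $\Gamma$. The same is true of $Z(y)$, because the bases are orthogonal. By Lemma~\ref{lem:basis}, the words of Lemma~\ref{lem:succ} belong to $Y$. They form a triangular system on $\cF$, so the restriction map $Y\to(\ff^A)^{\cF}$ is onto.

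The center prepares $h$ maximally mixed nodes in place of the lost ones. The resulting state is the uniform mixture of the vectors $X(x)Z(z)\Psi$ with $x$ and $z$ supported on $\cF$. Each helper sends its blocks indexed by $\Gamma$, and the center measures $X(y)$ and $Z(y)$ for $y\in Y$. The vector $X(x)Z(z)\Psi$ is a joint eigenvector of these operators, with respective eigenvalues
\[
\chi\Big(-\sum_{i\in\cF}\langle y_i,z_i\rangle_i\Big)\quad\text{and}\quad\chi\Big(\sum_{i\in\cF}\langle y_i,x_i\rangle_i\Big).
\]
These determine $x$ and $z$, since the restriction map is onto and the forms are nondegenerate. The center undoes $X(x)Z(z)$ on its new nodes and returns the blocks. By \eqref{eq:overlap}, each helper has sent and received $hl/u$ qudits.
\end{IEEEproof}

\medskip
\emph{Proof of Lemma~\ref{lem:layers}:}
For $a\in A$, the Chinese remainder theorem gives an integer congruent to $a_i$ modulo $p_i$ for all $i\in[n]$. The corresponding power $\sigma_a$ of the Frobenius automorphism of $\ff$ satisfies $\sigma_a(\alpha_i)=\lambda_{i,a_i}$ for all $i$. Choose a basis $(\kappa_a)_{a\in A}$ of $\kk$ over $\ff$, and set
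\[
\Phi\Big(\sum_a y_a\kappa_a\Big)=(\sigma_a(y_a))_{a\in A},\qquad y_a\in\ff .
\]
This is an $\ff_q$-linear bijection. A polynomial $f\in\kk[x]$ of degree less than $m$ can be written uniquely as $\sum_af_a\kappa_a$, where $f_a\in\ff[x]$ and $\deg f_a<m$. Since $\alpha_j\in\ff$, we have $\Phi(f(\alpha_j))(a)=(\sigma_af_a)(\lambda_{j,a_j})$, with $\sigma_a$ acting on the coefficients. The polynomials $\sigma_af_a$ range independently over all polynomials of degree less than $m$. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma~\ref{lem:basis}:}
Fix $j$. For $i\ne j$ and $0\le c'<L$, consider the form
\[
(y,x)\mapsto\sum_{c=0}^{L-1}\frac{y(c)x(c)}{\lambda_{j,c'}-\lambda_{i,c}}
\]
on $\ff^L$. By Proposition~\ref{prop:theta}(b) in Appendix~\ref{ap:theta}, all the leading principal minors of the Gram matrix of $\xi_0,\dots,\xi_{L-1}$ are nonzero. Gram--Schmidt orthogonalization therefore gives an orthogonal basis $\phi^{i,c'}_0,\dots,\phi^{i,c'}_{L-1}$ whose initial segments span the same spaces as those of $\xi_0,\dots,\xi_{L-1}$. Put
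\[
e_{j,m}(a)=\mathbf 1[a_j=m_j]\prod_{i\ne j}\phi^{i,m_j}_{m_i}(a_i).
\]
The slices $\{a_j=c'\}$ are mutually orthogonal. On each slice, \eqref{eq:form} is the tensor product of the forms above, and the vectors $e_{j,m}$ with $m_j=c'$ form the tensor product basis. Finally, for $i\neq j$ the space $S_{i,s}$ is the direct sum of its slices, and each of them is $\Span_\ff\{\phi_b^{i,c'}:b<L/s\}$ in direction $i$ tensored with the full space in the other directions. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma~\ref{lem:succ}:}
Write $i=i_\mu$ and $s=s_\mu$. The set $I=[n]\setminus(\cR\cup\{i_1,\dots,i_\mu\})$ has $n-d-\mu=r-s$ elements. Let $\pi_a(x)=\prod_{j\in I}(x-\lambda_{j,a_j})$. This polynomial does not depend on $a_i$ and is nonzero at $\lambda_{i,a_i}$. Applying Proposition~\ref{prop:theta}(a) on each line in direction $i$, we find $\gamma_0,\dots,\gamma_{s-1}\in S_{i,s}$ such that
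\[
\frac{z(a)}{\pi_a(\lambda_{i,a_i})}=\sum_{\nu=0}^{s-1}\gamma_\nu(a)\lambda_{i,a_i}^\nu\qquad\text{for all }a\in A .
\]
The polynomials $f_a(x)=\pi_a(x)\sum_{\nu<s}\gamma_\nu(a)x^\nu$ have degree less than $r$. They define a word $y\in\cC_r$ that vanishes on $I$ and has $y_i=z$. For $j\in\cR$, the function $y_j$ is a sum of the $\gamma_\nu$ multiplied by the functions $\pi_a(\lambda_{j,a_j})\lambda_{j,a_j}^\nu$. These are constant on lines in direction $i$, so $y_j\in S_{i,s}$. \hfill$\blacksquare$

\begin{remark}
The prime degrees come from \cite{TYB17}, and the succession of subspaces behind \eqref{eq:overlap} comes from \cite{YB17b}. Up to multipliers, $\cC_m$ is the diagonal array code of \cite{YB17a}, where successive repair also appears. Choosing storage bases to reduce access is an idea of \cite{CYB20}. The ingredient specific to the quantum problem is Lemma~\ref{lem:basis}, whose orthogonal bases place the $X$ and $Z$ checks on the same qudits for all $\cF$ and $\cR$. We have not tried to minimize $l$; see \cite{Fang26,Li26} for that question in the classical case.
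\end{remark}

\section{A cut-set bound for quantum MDS codes}\label{sec:lower}

We prove the lower bound for a more general resource than a star of entangled pairs. Let the helpers and the center share any pure state $\varphi$, and let $b_j$ be the entropy of the part held by helper $j$. For the star this agrees with Section~\ref{sec:model}.

\begin{theorem}\label{thm:lower}
Let $\cQ$ be any $[[n,k]]$ quantum MDS code, and suppose that some protocol repairs $\cF$ from $\cR$ using $\varphi$. Then
\begin{equation}\label{eq:cut}
\sum_{j\in J}b_j\ge2l\min(h,g)\qquad\text{for all }J\subseteq\cR\text{ with }|J|=\min(u,w),
\end{equation}
and $\sum_{j\in\cR}b_j\ge\beta(h,d)\,l$. In particular, $N(\cQ,\cF,\cR)\ge\beta(h,d)\,l$.
\end{theorem}

\begin{IEEEproof}
The parties are the helpers, the center $O$, the lost nodes $\cF$, and the set $\cP$ formed by the idle nodes and the reference. The lost nodes and the reference never act. We write unions of sets of parties by juxtaposition.

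Let each party keep the systems it would discard, and refine every operation into its Kraus operators. The protocol becomes a finite tree. At each vertex one party performs a measurement with one Kraus operator per outcome, and announces the outcome. We keep only the vertices of positive probability. At each of them the joint state of all the parties is pure.

The average output is the pure state $\Psi$, so the output at every leaf is $\Psi$. We append steps in which the center and the survivors measure all their non-output registers in some basis. At every leaf the state is then a product of $\Psi$, of pure local states, and of a pure state of the lost nodes.

For a set $X$ of parties, let $H(X)$ be the entropy of everything they hold. At a given vertex, let $\delta(X)$ be $H(X)$ minus its expected value after the measurement. The proof rests on two inequalities that hold at every vertex.

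\begin{lemma}\label{lem:A}
For every $J\subseteq\cR$,
\[
\delta(J)+\delta(J\cF\cP)-\delta(J\cF)\ge0 .
\]
\end{lemma}

\begin{lemma}\label{lem:B}
Suppose that $u\ge w$. If $J$ and $J'$ are uniformly random subsets of $\cR$ of sizes $u$ and $w$, respectively, then
\[
u\,\mathbb E\,\delta(J\cF\cP)\ge w\,\mathbb E\big[\delta(J'\cF)-\delta(J')\big].
\]
\end{lemma}

Sum these inequalities over the vertices, weighted by their probabilities. They then hold with $\delta(X)$ replaced by $\Delta(X)$, the initial value of $H(X)$ minus its expected final value.

Let $|J|=m$ and $\varphi_J=H(J)_\varphi$. By subadditivity, $\varphi_J\le\sum_{j\in J}b_j$. At the start, $\cF$ is part of $\Psi$. At the end, it is in a pure state and the center has taken its place. So \eqref{eq:eta} gives
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta(J)&=\varphi_J,\\
\Delta(J\cF)&=\varphi_J+\eta(m+h)-\eta(m),\\
\Delta(J\cF\cP)&=\varphi_J+\eta(m+h+g)-\eta(m+g).
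\end{aligned}
\end{equation}
Lemma~\ref{lem:A} now yields
\begin{equation}\label{eq:cmi}
\varphi_J\ge\eta(m+h)+\eta(m+g)-\eta(m)-\eta(m+h+g).
\end{equation}
Take $m=\min(u,w)=t-\max(h,g)$. Then $m+h\le t$, $m+g\le t$ and $m+h+g=t+\min(h,g)$. The right-hand side of \eqref{eq:cmi} is therefore $2l\min(h,g)$, which proves \eqref{eq:cut}. Averaging over $J$, we obtain $\sum_{j\in\cR}b_j\ge 2hdl/u$ if $h\le g$, and $\sum_{j\in\cR}b_j\ge2gdl/w$ if $h>g$.

For the remaining term of \eqref{eq:beta}, let $h>g$, so that $u>w$. By \eqref{eq:Delta}, $\Delta(J\cF\cP)=\varphi_J-hl$ when $|J|=u$, and $\Delta(J'\cF)-\Delta(J')=hl$ when $|J'|=w$. Lemma~\ref{lem:B} gives
\[
u\Big(\frac ud\sum_{j\in\cR}b_j-hl\Big)\ge whl .
\]
Since $u+w=d$, this says that $\sum_{j\in\cR}b_j\ge hd^2l/u^2$.
\end{IEEEproof}

\medskip
Before proving the lemmas we record three properties of $\delta$. Let $v$ be the party acting at the vertex.
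\begin{enumerate}
\item[(D1)] $\delta(X)=\delta(X^c)$, because the joint states are pure.

\item[(D2)] If $X\subseteq X'$ and $v\notin X'$, then $0\le\delta(X)\le\delta(X')$. Indeed, the measurement does not change the average state of $X'$. Hence $\delta(X)$ and $\delta(X')$ are the mutual informations of the outcome with $X$ and with $X'$, and data processing applies. Together with (D1), this gives $\delta(X)\ge0$ for every $X$.

\item[(D3)] If $v$ is idle, then $\delta(X)=0$ for every $X$. Indeed, $v$ holds no part of $\varphi$, so its Schmidt rank against the other parties never exceeds $q^l$. Its expected entropy never increases, and its entropy equals $l$ at every leaf. Thus $H(v)=l$ at every vertex, and the state of $v$ is always maximally mixed on a space of dimension $q^l$. Each Kraus operator of $v$ is therefore proportional to an isometry on that space, and changes none of the entropies $H(X)$.
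\end{enumerate}
By (D3), we may assume in both proofs that $v\in\cR\cup\{O\}$.

\medskip
\emph{Proof of Lemma~\ref{lem:A}:}
If $v\notin J$, then $\delta(J\cF\cP)\ge\delta(J\cF)$ and $\delta(J)\ge0$ by (D2). If $v\in J$, put $B=(\cR\setminus J)\cup\{O\}$. By (D1), the expression equals $\delta(B\cF\cP)+\delta(B)-\delta(B\cP)$. This is nonnegative by (D2), since $v\notin B$. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma~\ref{lem:B}:}
If $v=O$, couple the sets so that $J'\subseteq J$. Then $\delta(J\cF\cP)\ge\delta(J'\cF)\ge0$, and the claim follows from $u\ge w$ and $\delta(J')\ge0$.

Let $v\in\cR$. If $v\in J'$, then passing to complements and using (D2) gives $\delta(J'\cF)\le\delta(J')$. Also $\Pr(v\notin J)=w/d$ and $\Pr(v\notin J')=u/d$. Since $\delta\ge0$, the left-hand side minus the right-hand side is at least
\[
\frac{uw}{d}\Big(\mathbb E\big[\delta(J\cF\cP)\,\big|\,v\notin J\big]-\mathbb E\big[\delta(J'\cF)\,\big|\,v\notin J'\big]\Big).
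\]
The two conditional distributions can be coupled so that $J'\subseteq J\subseteq\cR\setminus\{v\}$. The difference is then nonnegative by (D2). \hfill$\blacksquare$

\medskip
Theorems~\ref{thm:RS} and \ref{thm:lower} prove \eqref{eq:main} for $h\le g$. In this range they also settle the second network of Theorem~\ref{thm:old}.

\begin{corollary}
Let $h\le g$, and suppose that the entangled pairs join one fixed helper to the other helpers and to the repair center. The smallest cost over all quantum MDS codes is $2h(d-1)/u+h$ node sizes, and the code of Theorem~\ref{thm:RS} attains it.
\end{corollary}

\begin{IEEEproof}
We have $u\le d-1$. Averaging \eqref{eq:cut} over the $u$-subsets of the other $d-1$ helpers shows that their links cost at least $2h(d-1)l/u$. The expected entropy of the center never increases and ends at $hl$, so its link costs at least $hl$. Conversely, the fixed helper can perform the work of the center in Theorem~\ref{thm:RS} and then forward the $h$ new nodes.
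\end{IEEEproof}

\begin{remark}
In any network of entangled pairs among the helpers and the center, each link contributes to at most two of the $b_j$. So no such network can cost less than $\beta(h,d)l/2$.
\end{remark}

\begin{remark}
The proof in \cite{Senthoor25} tracks a Schmidt rank. We track combinations of entropies instead, with round-by-round accounting in the spirit of \cite{BHSS03}. The right-hand side of \eqref{eq:cmi} is the conditional mutual information $I(\cF:\cP|J)_\Psi$, a quantity that also governs state redistribution \cite{YD09}.
\end{remark}

\section{Achieving the bound for a large number of erasures}\label{sec:many}

It remains to attain \eqref{eq:beta} when $h>g$. The helpers will first measure part of their contents, which costs nothing. This damages the stored state, but the damage can be repaired together with the erasures, and at a lower total cost.

We use the stabilizer formalism for an odd prime $q$ \cite{Gross06}. Each of the $2t$ nodes, including those of the reference, carries a symplectic space $V_j=\ff_q^{2l}$. Put $V_B=\bigoplus_{j\in B}V_j$, and let $V$ be the sum of all the $V_j$, with form $[\cdot,\cdot]$. The Weyl operators $D(y)=\bigotimes_jD(y_j)$, $y\in V$, satisfy
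\begin{equation}\label{eq:weyl}
D(y)D(y')=\chi([y,y']/2)\,D(y+y'),
\end{equation}
where $\chi$ is now a nontrivial additive character of $\ff_q$. A Lagrangian subspace $\Lambda\subseteq V$ determines a unique state $\Psi$ fixed by all $D(y)$ with $y\in\Lambda$. A set $B$ of nodes is maximally mixed in $\Psi$ if and only if $\Lambda\cap V_B=0$. If this holds for all $B$ of size $t$, then any $r$ storage nodes together with the reference are maximally mixed, so $\Psi$ defines an $[[n,k]]$ quantum MDS code.

\begin{theorem}\label{thm:many}
Let $h>g$, fix $\cF$ and $\cR$, and let $l=2u^2w$. For every sufficiently large prime $q$ there is an $[[n,k]]$ stabilizer MDS code $\cQ$ with node size $l$ such that $N(\cQ,\cF,\cR)=\beta(h,d)\,l$.
\end{theorem}

\begin{IEEEproof}
Define
\begin{equation}\label{eq:tau}
\tau=l\min\Big\{\frac hu,\frac{2(d-t)}{w}\Big\},\qquad \rho=\frac{2hl+w\tau}{u}.
\end{equation}
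Both are even integers. From $u\tau\le hl$ and $w\tau\le2(u-h)l$ we get $2\tau\le\rho\le2l$. For each $j\in\cR$ we can therefore choose $T_j\subseteq S_j\subseteq V_j$, with $S_j$ nondegenerate of dimension $\rho$ and $T_j$ isotropic of dimension $\tau$. Put
\[
V'=V_\cF\oplus\bigoplus_{j\in\cR}S_j,\qquad \cE=V_\cF\oplus\bigoplus_{j\in\cR}T_j .
\]
The space $\cE$ will contain all the errors that arise. We need one lemma for the code and one for the protocol.

\begin{lemma}\label{lem:code}
For large $q$ there are a subspace $M\subseteq V'$ and a Lagrangian $\Lambda\subseteq V$ containing $M$ such that $\cE\cap M^\perp\subseteq M$, and $\Lambda\cap V_B=0$ for all sets $B$ of $t$ nodes.
\end{lemma}

\begin{lemma}\label{lem:protocol}
The code defined by such a $\Lambda$ can repair $\cF$ with $b_j=\rho-\tau$ for all $j\in\cR$.
\end{lemma}

By \eqref{eq:tau}, $\rho-\tau=(2hl-(u-w)\tau)/u$, which decreases in $\tau$ because $u>w$. At $\tau=hl/u$ it equals $hdl/u^2$. At $\tau=2(d-t)l/w$ it equals $2gl/w$, since $d-t=u-h=w-g$. Hence $d(\rho-\tau)=\beta(h,d)l$. The lemmas give this cost, and Theorem~\ref{thm:lower} shows that it is the minimum.
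\end{IEEEproof}

\medskip
\emph{Proof of Lemma~\ref{lem:code}:}
We build isotropic spaces $U\subseteq M\subseteq\Lambda$ in turn.

\emph{The space $U$.} For $i\in\cF$ choose a Lagrangian $T_i\subseteq V_i$. It has dimension $l\ge\tau$. Fix a basis in each $T_j$, $j\in\cF\cup\cR$, and let $U\subseteq\bigoplus_{j\in\cF\cup\cR}T_j$ be an RS code of length $hl+d\tau$ and dimension $u\tau$. Then $U$ is isotropic and $U\subseteq\cE$. A vector of $U$ with $u\tau$ zero coordinates is zero. Since $hl\ge u\tau$,
\begin{equation}\label{eq:U}
\text{no nonzero vector of $U$ vanishes on $\cF$, or on $u$ nodes of $\cF\cup\cR$.}
\end{equation}

\emph{The space $M$.} In this step orthogonal complements are taken inside $V'$. For $B\subseteq\cF\cup\cR$ with $|B|=u$, put $V'_B=V'\cap V_B$. Consider the subspaces
\[
W=\cE^\perp\qquad\text{and}\qquad W=(V'_B)^\perp .
\]
Their vectors vanish on $\cF$ and on $B$, respectively, so $W\cap U=0$ by \eqref{eq:U}.

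We claim that $W\cap U^\perp$ has codimension at least $u\rho$ in $U^\perp$. For $W=\cE^\perp$ the codimension is $\dim\cE-\dim U=2hl+w\tau=u\rho$. For $W=(V'_B)^\perp$, the complement of $B$ in $\cF\cup\cR$ has $t\ge u$ nodes, so $V'_B\cap U=0$ by \eqref{eq:U}. The codimension is then $\dim V'_B\ge u\rho$.

Consequently, the image of each $W\cap U^\perp$ in the symplectic space $U^\perp/U$ has codimension at least $u(\rho-\tau)$. Moreover,
\[
\dim V'=2hl+w\rho+u\rho\ge2u\rho,
\]
so $u(\rho-\tau)$ is at most half the dimension of $U^\perp/U$. Proposition~\ref{prop:generic} in Appendix~\ref{ap:generic} gives an isotropic subspace $M/U$ of dimension $u(\rho-\tau)$ that meets all these images trivially. Thus $M$ is isotropic of dimension $u\rho$, and $M\cap W\subseteq U\cap W=0$ for every $W$.

Taking $W=\cE^\perp$, we find $\dim(\cE\cap M^\perp)=\dim\cE-u\rho=u\tau$. As $U\subseteq\cE\cap M^\perp$, it follows that $\cE\cap M^\perp=U\subseteq M$. Taking the other spaces $W$, we see that no nonzero vector of $M$ vanishes on $u$ nodes of $\cF\cup\cR$.

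\emph{The space $\Lambda$.} Now take complements inside $V$. Let $B$ be any set of $t$ nodes. Both $B$ and $B^c$ contain at least $t-g=u$ nodes of $\cF\cup\cR$, so $M\cap V_B=M\cap V_{B^c}=0$. The space $V_B\cap M^\perp=(V_{B^c}+M)^\perp$ therefore has dimension $2tl-u\rho$, which is half the dimension of $M^\perp/M$. By Proposition~\ref{prop:generic}, there is a Lagrangian $\Lambda/M$ in $M^\perp/M$ that meets the images of all these spaces trivially. Then $\Lambda$ is Lagrangian in $V$, and $\Lambda\cap V_B\subseteq M\cap V_B=0$. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma~\ref{lem:protocol}:}
The center prepares $h$ maximally mixed nodes, so the state is a mixture of the vectors $D(\epsilon)\Psi$ with $\epsilon\in V_\cF$. We follow one of these vectors through the protocol.

Each helper $j$ measures the commuting operators $D(y)$, $y\in T_j$, and announces the outcome. The projectors of this measurement are linear combinations of the same operators. The resulting vector $\psi$ therefore lies in $\Span\{D(\epsilon)\Psi:\epsilon\in\cE\}$. It is also an eigenvector of every $D(y)$, $y\in T_j$, $j\in\cR$, with known eigenvalue.

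Next the parties measure the operators $D(y)$, $y\in M$, by a variant of Shor's method of shared ancillas \cite{Shor96}. Let $y_j\mapsto\bar y_j$ be the projection of $S_j$ along $T_j$ onto a fixed complement. This complement has dimension $\rho-\tau$. By \eqref{eq:weyl}, for $y\in M$ we have
\[
D(y)\psi=c(y)\Big(D(y_\cF)\otimes\bigotimes_{j\in\cR}D(\bar y_j)\Big)\psi,
\]
where $|c(y)|=1$ and $c(y)$ depends only on $y$ and the announced outcomes. The center prepares the state
\[
|M|^{-1/2}\sum_{y\in M}c(y)\,\ket{y}\otimes\bigotimes_{j\in\cR}\ket{\bar y_j}
\]
and sends register $j$, which has $\rho-\tau$ qudits, to helper $j$. This is the only quantum communication. Controlled on their registers, the center applies $D(y_\cF)$ and helper $j$ applies $D(\bar y_j)$. They then measure these registers in the Fourier basis and announce the outcomes. The remaining vector is proportional to
\begin{equation}\label{eq:proj}
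\sum_{y\in M}\chi(-\zeta(y))D(y)\psi
\end{equation}
for a known linear functional $\zeta$ on $M$.

Since $M\subseteq\Lambda$, we have $D(y)D(\epsilon)\Psi=\chi([y,\epsilon])D(\epsilon)\Psi$ for $y\in M$. So a term $D(\epsilon)\Psi$ of $\psi$ survives in \eqref{eq:proj} only if $[y,\epsilon]=\zeta(y)$ for all $y\in M$. These $\epsilon\in\cE$ form a known coset of $\cE\cap M^\perp\subseteq M$, and the corresponding vectors $D(\epsilon)\Psi$ are proportional to one another. The center and the helpers choose one such $\epsilon$ and apply $D(-\epsilon)$. This is a local operation, and it restores $\Psi$. \hfill$\blacksquare$

\medskip
Theorems~\ref{thm:RS}, \ref{thm:lower} and \ref{thm:many} together prove \eqref{eq:main}.

\begin{remark}
For a $[[7,1]]$ code with two lost nodes and five helpers, the optimum is $10/9$ of a node per helper, while twice the classical bound is $4/3$. The only single erasure with $h>g$ occurs for $k=0$ and $d=n-1$. There $\Psi$ is an absolutely maximally entangled state, and the optimal total cost is $(2-1/t)^2$ node sizes.
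\end{remark}

\appendices

\section{}\label{ap:theta}

\begin{proposition}\label{prop:theta}
In the notation of Section~\ref{sec:RS}, the following hold.
\begin{enumerate}
\item[(a)] For $i\in[n]$ and $1\le s\le r$, the vectors $(\lambda_{i,c}^\nu\theta^{bc})_{0\le c<L}$ with $0\le b<L/s$ and $0\le\nu<s$ form a basis of $\ff^L$.
\item[(b)] For nonzero $\omega_0,\dots,\omega_{L-1}\in\ff_0$ and $1\le m\le L$, the matrix $\big(\sum_c\omega_c\theta^{(b+b')c}\big)_{0\le b,b'<m}$ is invertible.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Both determinants are polynomials in $\theta$ over $\ff_0$ of degree at most $L^3<p_0$. It suffices to show that they are nonzero when $\theta$ is an indeterminate. Write $\mathrm{Van}$ for the Vandermonde determinant.

(a) Group the columns by $b$ and use the Laplace expansion. The determinant is a sum, over ordered partitions $(I_0,\dots,I_{L/s-1})$ of $\{0,\dots,L-1\}$ into $s$-sets, of the terms
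\[
\pm\prod_b\theta^{\,b\sum_{c\in I_b}c}\ \mathrm{Van}(\lambda_{i,c}:c\in I_b).
\]
Every Vandermonde factor is nonzero. If $c\in I_b$ and $c'\in I_{b'}$ with $b<b'$ and $c>c'$, then exchanging $c$ and $c'$ strictly increases the exponent of $\theta$. So only the partition into increasing consecutive intervals has the largest exponent, and its term does not cancel.

(b) By the Cauchy--Binet formula, the determinant equals
\[
\sum_{c_0<\dots<c_{m-1}}\omega_{c_0}\cdots\omega_{c_{m-1}}\,\mathrm{Van}(\theta^{c_0},\dots,\theta^{c_{m-1}})^2 .
\]
A term has degree $2\sum_bb\,c_b$. If $m\ge2$, the largest degree forces $c_b=L-m+b$ for $b\ge1$, but leaves $c_0$ free in $\{0,\dots,L-m\}$. For all $m\geq 1$, the coefficient of the largest possible degree is thus
\begin{equation}\label{eq:lead}
(\omega_0+\dots+\omega_{L-m})\,\omega_{L-m+1}\cdots\omega_{L-1}.
\end{equation}
Accordingly, part (b) is asserted, and used, only for weights whose partial sums $\omega_0+\dots+\omega_{\nu-1}$, $1\le\nu\le L$, are all nonzero; this hypothesis is needed already for $m=1$. Under it, \eqref{eq:lead} is nonzero.

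It remains to verify the hypothesis for the weights $\omega_c=(\lambda_{j,c'}-\lambda_{i,c})^{-1}$, $i\ne j$, of Lemma~\ref{lem:basis}. Let $G(x)=\prod_{c<\nu}(x-\lambda_{i,c})$. The partial sum equals $G'(\lambda_{j,c'})/G(\lambda_{j,c'})$. The polynomial $G$ has distinct roots, so $G'$ is a nonzero polynomial over $\ff_q(\alpha_i)$ of degree less than $L$. The element $\lambda_{j,c'}$ has degree $p_j>L$ over $\ff_q(\alpha_i)$, and hence $G'(\lambda_{j,c'})\ne0$.
\end{IEEEproof}

\section{}\label{ap:generic}

\begin{proposition}\label{prop:generic}
Let $W_1,\dots,W_c$ be subspaces of codimension at least $m$ in a symplectic space of dimension $2\nu$ over $\ff_q$, where $m\le\nu$. If $q>2mc$, there is an isotropic subspace of dimension $m$ that meets every $W_i$ trivially.
\end{proposition}

\begin{IEEEproof}
Choose coordinates with $[(x,z),(x',z')]=x^Tz'-z^Tx'$. For a $\nu\times m$ matrix $G$ and a symmetric $\nu\times\nu$ matrix $\Sigma$, the space $\{(Gx,\Sigma Gx):x\in\ff_q^m\}$ is isotropic. A given $W_i$ lies in the kernel of an $m\times2\nu$ matrix $(A_1\ A_2)$ of rank $m$. Our space has dimension $m$ and meets $W_i$ trivially provided that
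\begin{equation}\label{eq:det}
\det\big((A_1+A_2\Sigma)G\big)\ne0 .
\end{equation}

We show that \eqref{eq:det} holds for some $\Sigma$ and $G$. Choose $\Sigma$ to maximize the rank of $C=A_1+A_2\Sigma$, and suppose that this rank is less than $m$. Take nonzero vectors $y,z$ with $y^TC=0$ and $Cz=0$. Then $y^TA_2\ne0$, since otherwise $y^TA_1=0$ as well. A vector space is not a union of two proper subspaces, so there is $x$ with $y^TA_2x\ne0$ and $x^Tz\ne0$. Thus $A_2x$ lies outside the column space of $C$, and $x^T$ lies outside its row space. Replacing $\Sigma$ by $\Sigma+xx^T$ increases the rank, a contradiction. Hence $C$ has rank $m$, and a suitable $G$ gives \eqref{eq:det}.

The product of the $c$ determinants is therefore a nonzero polynomial in the entries of $\Sigma$ and $G$. Its degree is at most $2mc<q$, so it is nonzero at some point over $\ff_q$.
\end{IEEEproof}

\medskip
\noindent\textbf{Correction to the statement of Proposition~\ref{prop:theta}(b).}
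Part (b) is false for arbitrary nonzero weights. Its hypothesis must read: ``for nonzero $\omega_0,\dots,\omega_{L-1}\in\ff_0$ whose partial sums $\omega_0+\dots+\omega_{\nu-1}$, $1\le\nu\le L$, are all nonzero.'' Appendix~\ref{ap:theta} proves this version and verifies the hypothesis for its only application, Lemma~\ref{lem:basis}. No other statement is affected.

\end{document}
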